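\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\def\1{\mathbf{1}}
\def\P{\mathcal{P}}
\def\A{\mathcal{A}}
\def\cR{\mathcal{R}}
\def\E{\mathbb{E}}
\def\br{\mathbf{r}}
\def\bs{\mathbf{s}}
\def\bd{\mathbf{d}}
\def\be{\mathbf{e}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Bounded gaps between primes of a special form]{A short proof of bounded gaps between primes of a special form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce directly from the Bombieri--Vinogradov theorem that, for every $m\geq1$, infinitely many intervals of length $O(m^2e^{8m})$ contain $m+1$ primes $p$ for which $p+2$ has at most $22m+37$ prime factors. This gives a short proof of a theorem of Li and Pan, in a slightly stronger form.
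\end{abstract}
\maketitle

\section{Introduction}

Building on the sieve of Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite{GPY}, Zhang \cite{Z} showed that the gaps between consecutive primes do not tend to infinity. Soon afterwards Maynard \cite{M2} and Tao introduced a multidimensional sieve, which finds $m+1$ primes in infinitely many intervals of length $O(m^3e^{4m})$.

Write $\Omega(n)$ for the number of prime factors of $n$, counted with multiplicity, and put
$$
\P_d^{(2)}=\{p\text{ prime}:\ \Omega(p+2)\leq d\}.
$$
This set is infinite for $d\geq2$, by the theorem of J.-R. Chen \cite{C}. Li and Pan \cite{LP} proved that infinitely many intervals of length $O(m^4e^{8m})$ contain $m+1$ elements of $\P_d^{(2)}$, where
$$
d=\frac{16m}{\log 2}+\frac{5\log m}{\log 2}+37,
$$
and that $\P_{59}^{(2)}$ has infinitely many gaps not exceeding $3\times10^9$. For large $m$, B.~Chen \cite{BC} reduced the length to $O(e^{7.63m})$ and $d$ to $(7.36m+4\log m)/\log2+21$, by adding to their argument a prime minorant of Baker and Irving and an idea of Tao.

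We give a simpler proof of the theorem of Li and Pan. Since $16/\log2>23$, both of their assertions are contained in the following result.

\begin{theorem}\label{mt}
For every integer $m\geq 1$ there are infinitely many tuples of primes $p_1<p_2<\cdots<p_{m+1}$ with
$$
p_{m+1}-p_1=O(m^2e^{8m})
$$
and
$$
\Omega(p_j+2)\leq 22m+37\qquad(1\leq j\leq m+1),
$$
the implied constant being absolute. Moreover, infinitely many pairs $p_1<p_2$ in $\P_{59}^{(2)}$ satisfy $p_2-p_1\leq1.1\times10^8$.
\end{theorem}

The proofs in \cite{LP} and \cite{BC} sieve the $2k$ numbers $n+h_j$, $n+h_j+2$ symmetrically, and control $n+h_j+2$ through the divisor function. They therefore need, on top of the Maynard--Tao asymptotics, the distribution of the divisor function in progressions, a sieve asymptotic twisted by that function, and smooth cutoffs whose derivatives have to be estimated.

We use Maynard's weight for the numbers $n+h_j$ only, and give each $n+h_j+2$ its own short Selberg weight. If a prime divides $n+h_j+2$, that weight telescopes; see \eqref{tel}. So the calculation which counts the primes $n+h_j$ also counts the small prime factors of $n+h_j+2$. There are $\log k+O(1)$ of them on average, and this first moment suffices. No smoothing, Fourier analysis or table of twin primes is needed, and the Maynard--Tao asymptotics are proved along the way.

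The ingredients have well-known origins. Our weights are essentially those of \cite{M2}, written with Ramanujan sums in the manner of Selberg \cite{S}. Counting prime factors one at a time is the classical idea of the weighted sieve; it is applied to almost-prime tuples by Maynard \cite{M1} and, with multidimensional weights, by Lewulis \cite{L}. That such weights suppress very small prime factors is also shown in \cite[Section 4]{P}. Lemma \ref{var} is a version of Maynard's argument in \cite[Section 7]{M2}, and the sum \eqref{final} is that of \cite{LP} with a count of prime factors in place of the divisor function.

As usual, $\mu$, $\phi$ and $\tau$ are the M\"obius, Euler and divisor functions. The letters $p$ and $q$ denote primes, $\log_xr=\log r/\log x$, and $\1(\cdot)$ is the indicator of a condition. Apart from the prime number theorem and Mertens' estimates (one of them in explicit form), we quote only the Bombieri--Vinogradov theorem \cite[Chapter 28]{D}: for fixed $\theta<1/2$ and $A,c\geq0$,
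\begin{equation}\label{BV}
\sum_{M\leq x^\theta}\tau(M)^c\max_{(a,M)=1}\bigg|\sum_{\substack{x<p\leq 2x\\ p\equiv a\ (\mathrm{mod}\ M)}}1-\frac{\pi(2x)-\pi(x)}{\phi(M)}\bigg|\ll\frac{x}{(\log x)^A}.
\end{equation}
The usual statement has $c=0$. The general case follows by the Cauchy--Schwarz inequality, as each maximum is $O(x/\phi(M))$.

\section{The Maynard sieve method with a count of small prime factors}

Fix $k\geq2$ and distinct integers $h_1,\ldots,h_{2k}\geq0$ with $h_{k+j}=h_j+2$ for $1\leq j\leq k$. We assume that they form an \emph{admissible} set, meaning that they miss a residue class modulo every prime. Fix $\rho>0$ and $0<\delta<\eta$ with
\begin{equation}\label{level}
2\rho+2k\delta+\eta<\frac12.
\end{equation}
Fix a symmetric Riemann integrable function $F:[0,\infty)^k\to[0,1]$ which vanishes when $t_1+\cdots+t_k>\rho$, and put
$$
I=I(F)=\int F^2\,dt_1\cdots dt_k,\qquad J=J(F)=\int\bigg(\int F\,dt_1\bigg)^2dt_2\cdots dt_k.
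$$
In this section $x\to\infty$, and implied constants may depend on these fixed data. Set
$$
w=\log\log x,\quad W=\prod_{p\leq w}p,\quad B=\frac{\phi(W)}{W}\log x,\quad z=x^\delta,\quad Y=x^\eta,
$$
so that $W\leq4^w\leq(\log x)^2$ and $B\geq(\log x)/w$. By admissibility there is $b$ with $(b+h_i,W)=1$ for all $i$. Let
$$
\A=\{x<n\leq2x:\ n\equiv b\ (\mathrm{mod}\ W)\},\qquad \A_j=\{n\in\A:\ n+h_j\text{ is prime}\}.
$$

The variables $r,r_i,s_i$ will run over the set $\cR$ of positive integers whose prime factors all lie in $(w,x]$. Define
$$
\psi_r(n)=\frac{\mu(r)^2}{\phi(r)}\sum_{d\mid(r,n)}\mu(d)d.
$$
This normalized Ramanujan sum is multiplicative in $r$, vanishes unless $r$ is square-free, and satisfies
$$
\psi_p(n)=\begin{cases}-1,&\text{if }p\mid n,\\ 1/(p-1),&\text{if }p\nmid n.\end{cases}
$$
For $\br=(r_1,\ldots,r_{2k})$ put
$$
\Psi_\br(n)=\prod_{i=1}^{2k}\psi_{r_i}(n+h_i),\qquad y_\br=F(\log_xr_1,\ldots,\log_xr_k)\prod_{i=k+1}^{2k}\1(r_i\leq z).
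$$
Our sieve weight is
$$
\nu(n)=\bigg(\sum_\br y_\br\Psi_\br(n)\bigg)^2.
$$
Finally, let $\Omega_Y(n)$ count the prime factors $q\leq Y$ of $n$, with multiplicity.

\begin{theorem}\label{st}
Let $N=\delta^kB^{2k}x/W$. Then, for $1\leq j\leq k$,
\begin{align}
\sum_{n\in\A}\nu(n)&=(I+o(1))N,\label{s0}\\
\sum_{n\in\A_j}\nu(n)&=(J+o(1))N,\label{s1}\\
\sum_{n\in\A_j}\Omega_Y(n+h_j+2)\nu(n)&=\Big(1+\log\frac\eta\delta\Big)(J+o(1))N.\label{s2}
\end{align}
\end{theorem}

\begin{proof}
Fix $j$. Let $Q$ denote either $1$ or a prime power $q^a\leq Y$ with $q>w$, and put
$$
S(Q)=\sum_{\substack{n\in\A_j\\ Q\mid n+h_j+2}}\nu(n).
$$
All estimates below are uniform in $Q$.

\medskip\noindent\emph{Step 1. Passing to independent residues.}
The weight $\nu(n)$ depends only on $n$ modulo $P=\prod_{w<p\leq x}p$. Let $\E_0$ be the average over all residues $n$ modulo $P$. Let $\E_Q$ be the average over those with $(n+h_j,P)=1$ and, if $Q>1$, with $q\mid n+h_j+2$. Under each of these averages, the residues of $n$ modulo different primes are independent.

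The definition of $\psi_r$ gives
\begin{equation}\label{exp}
\nu(n)=\sum_{\bd,\be}\lambda_\bd\lambda_\be\,\1\big([d_i,e_i]\mid n+h_i\text{ for all }i\big),
\end{equation}
where $\lambda_\bd=0$ unless every $d_i$ divides $P$ and $d_1\cdots d_{2k}\leq x^{\rho+k\delta}$, and where
$$
|\lambda_\bd|\leq\prod_{i=1}^{2k}\sum_{\substack{r\leq x\\ d_i\mid r}}\frac{d_i}{\phi(r)}\ll(\log x)^{4k}.
$$
The condition in \eqref{exp}, if soluble, defines one residue class modulo the least common multiple $D$ of all the $d_i$ and $e_i$. If it has probability zero under $\E_Q$, then it holds for no $n$ counted by $S(Q)$, since a prime $n+h_j>x$ is coprime to $P$. Otherwise its probability is $\phi(Q)/\phi([D,Q])$, and the corresponding part of $S(Q)$ counts the primes of $(x+h_j,2x+h_j]$ in one reduced class modulo $M=W[D,Q]$. Removing the shift $h_j$ from the interval changes this count by $O(1)$.

By \eqref{level}, we have $M\leq x^\theta$ for a fixed $\theta<1/2$. Each $M$ arises from at most $\tau(M)^{4k+1}$ triples $(\bd,\be,Q)$, and $N\gg x/(\log x)^2$. Hence \eqref{BV} yields
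\begin{equation}\label{tr1}
\sum_Q\bigg|S(Q)-\frac{X}{\phi(Q)}\E_Q\nu\bigg|=o(N),\qquad\text{where } X=\frac{\pi(2x)-\pi(x)}{\phi(W)}\sim\frac{x}{WB}.
\end{equation}
Counting integers instead of primes, with an error $O(1)$ for each class, we also get
\begin{equation}\label{tr0}
\sum_{n\in\A}\nu(n)=\frac xW\,\E_0\nu+o(N).
\end{equation}

\medskip\noindent\emph{Step 2. Approximate orthogonality.}
For $\ell=0,1$ we have
$$
\E_\ell\nu=\sum_{\br,\bs}y_\br y_\bs K_\ell(\br,\bs),\qquad K_\ell(\br,\bs)=\E_\ell(\Psi_\br\Psi_\bs).
$$
Suppose next that $Q=q^a>1$. If $q\mid u$ and $q\nmid r$, then $\psi_{qr}(u)=-\psi_r(u)$. Pairing $r$ with $qr$, we obtain
\begin{equation}\label{tel}
\sum_{r\leq z}\psi_r(u)=\sum_{\substack{z/q<r\leq z\\ q\nmid r}}\psi_r(u)\qquad\text{whenever }q\mid u.
\end{equation}
Applying this to the sum over $r_{k+j}$, with $u=n+h_j+2$, gives $\E_Q\nu=\sum_{\br,\bs}y'_\br y'_\bs K_Q(\br,\bs)$, where
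$$
y'_\br=\1(r_{k+j}>z/q)\,y_\br,\qquad K_Q(\br,\bs)=\1(q\nmid r_{k+j}s_{k+j})\,\E_Q(\Psi_\br\Psi_\bs).
$$
We compare these kernels with
$$
L_0(\br,\bs)=\prod_{i=1}^{2k}\frac{\1(r_i=s_i)}{r_i},\qquad L_1(\br,\bs)=\frac1{r_js_j}\prod_{i\neq j}\frac{\1(r_i=s_i)}{r_i}.
$$
Let $(K,L)$ be either $(K_0,L_0)$ or $(K_Q,L_1)$ with $Q\geq1$, and let $\E$ be the corresponding average. Both $K$ and $L$ are multiplicative: the value at $(\br,\bs)$ is the product over $p\mid P$ of the values at the $p$-parts of $(\br,\bs)$. Write $\|K\|_p$ for the sum of $|K(\br,\bs)|$ over the pairs with all entries in $\{1,p,p^2,\ldots\}$. We claim that, for $p\mid P$,
\begin{equation}\label{loc}
\|K-L\|_p\ll\begin{cases}p^{-1},&\text{if }K=K_Q\text{ with }Q>1\text{ and }p=q,\\ p^{-2},&\text{otherwise.}\end{cases}
\end{equation}
Both kernels equal $1$ when all entries are $1$, so we may ignore that pair. Also $K$ vanishes if an entry is divisible by $p^2$, so only $O(1)$ pairs matter for $K$. In the first case of \eqref{loc}, every nonzero value of $K$ contains a factor $\psi_q(n+h_i)=1/(q-1)$ with $i\neq k+j$, and the values of $L$ sum to $O(1/q)$.

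In the second case there are two kinds of pairs.
\begin{enumerate}
\item[(i)] \emph{For one index $i$, $(r_i,s_i)$ is $(p,1)$, $(1,p)$ or $(p,p)$, and all other entries are $1$.} If $L=L_1$ and $i=j$, then $\psi_p(n+h_i)$ is identically $1/(p-1)$. Otherwise $p\mid n+h_i$ has probability $1/p$ or $1/(p-1)$, so
$$
\E\big(\psi_p(n+h_i)\big)=O(p^{-2}),\qquad \E\big(\psi_p(n+h_i)^2\big)=p^{-1}+O(p^{-2}).
$$
Either way $K=L+O(p^{-2})$.
\item[(ii)] \emph{Some entry is divisible by $p^2$, or $p\mid r_is_i$ for two indices $i$.} The values of $L$ at these pairs sum to $O(p^{-2})$. Since $p>w$ divides at most one of the $n+h_i$, the product $\Psi_\br\Psi_\bs$ is always $O(p^{-1})$. It is $O(p^{-2})$ unless $p$ divides some $n+h_i$, which has probability $O(p^{-1})$. So $K=O(p^{-2})$.
\end{enumerate}
This proves \eqref{loc}.

Now $\|L\|_p\geq1$ and $\sum_{p>w}p^{-2}\ll\varepsilon$, where $\varepsilon=1/(w\log w)$. Multiplicativity therefore gives
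\begin{align*}
\sum_{\br,\bs}|K(\br,\bs)-L(\br,\bs)|&\leq\prod_{p\mid P}\big(\|L\|_p+\|K-L\|_p\big)-\prod_{p\mid P}\|L\|_p\\
&\ll\prod_{p\mid P}\|L\|_p\cdot\sum_{p\mid P}\|K-L\|_p.
\end{align*}
By Mertens' theorem, $\prod_{p\mid P}\|L_\ell\|_p=\prod_{p\mid P}(1-1/p)^{-2k-\ell}\ll B^{2k+\ell}$. As $|y_\br|\leq1$, we conclude that
\begin{align}
\E_\ell\nu&=\sum_{\br,\bs}y_\br y_\bs L_\ell(\br,\bs)+O(\varepsilon B^{2k+\ell})&&(\ell=0,1),\label{d0}\\
\E_Q\nu&=\sum_{\br,\bs}y'_\br y'_\bs L_1(\br,\bs)+O\big((\varepsilon+q^{-1})B^{2k+1}\big)&&(Q>1).\label{d1}
\end{align}

\medskip\noindent\emph{Step 3. The main terms.}
For $0\leq t\leq1$,
\begin{equation}\label{har}
\sum_{\substack{r\leq x^t\\ r\in\cR}}\frac1r=\sum_{d\mid W}\frac{\mu(d)}d\big(t\log x+O(\log W)\big)=tB+O(w^2)=(t+O(\varepsilon))B.
\end{equation}
Consequently, for fixed $v$,
$$
\frac1{B^v}\sum_{r_1,\ldots,r_v\leq x}\frac{f(\log_xr_1,\ldots,\log_xr_v)}{r_1\cdots r_v}\longrightarrow\int_{[0,1]^v}f
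$$
when $f$ is the indicator of a box, and hence for every Riemann integrable $f$. Denote the sum in \eqref{d0} by $V_\ell$. Each of the variables $r_{k+1},\ldots,r_{2k}$ contributes to it a separate factor $\sum_{r\leq z}1/r\sim\delta B$. Taking $v=k$ and $v=k+1$ for the other variables, we find
$$
V_0=(I+o(1))\delta^kB^{2k},\qquad V_1=(J+o(1))\delta^kB^{2k+1}.
$$
With \eqref{tr0} and \eqref{tr1}, this proves \eqref{s0} and \eqref{s1}.

The sum in \eqref{d1} differs from $V_1$ only in that one factor $\sum_{r\leq z}1/r$ is replaced by $\sum_{z/q<r\leq z}1/r$. Thus, by \eqref{har},
$$
\E_Q\nu=V_1\min\Big(1,\frac{\log q}{\log z}\Big)+O\big((\varepsilon+q^{-1})B^{2k+1}\big)\qquad(Q>1).
$$
We sum this with the weight $1/\phi(Q)$. The powers of a given prime $q\in(w,Y]$ have total weight $q^{-1}+O(q^{-2})$, and Mertens' estimates give
$$
\sum_{w<q\leq Y}\frac1q\min\Big(1,\frac{\log q}{\log z}\Big)=1+\log\frac\eta\delta+o(1),\qquad
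\sum_{w<q\leq Y}\frac{\varepsilon+q^{-1}}q\ll\varepsilon w=o(1).
$$
(The last bound is the reason for taking $w=\log\log x$.) By \eqref{tr1}, it follows that $\sum_{Q>1}S(Q)$ equals the right side of \eqref{s2}.

No prime $q\leq w$ divides $n+h_j+2$ when $n\in\A$. So the left side of \eqref{s2} differs from $\sum_{Q>1}S(Q)$ only through the divisors $q^a>Y$ of $n+h_j+2$ with $q\leq Y$. These have $a\geq2$, so their reciprocals sum to $O(Y^{-1/2})$. Each of them divides $n+h_j+2$ for at most $3x/q^a$ values of $n$, and $\nu(n)\leq x^{o(1)}$ by \eqref{exp} and the divisor bound. Their contribution is therefore at most $x^{1+o(1)}Y^{-1/2}=o(N)$.
\end{proof}

\section{Proof of Theorem \ref{mt}}

It remains to choose the shifts, the function $F$ and the parameters.

\begin{lemma}\label{ad}
For $k\geq150$, the interval $[0,4k(\log2k)^2]$ contains integers $h_1,\ldots,h_k$ such that the $2k$ numbers $h_j$, $h_j+2$ are distinct and form an admissible set.
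\end{lemma}

\begin{proof}
Start with the even integers $h$ in $[0,H]$, where $H=4k(\log2k)^2$. For each odd prime $p\leq2k$ in turn, choose a class modulo $p$, and delete those $h$ for which $h$ or $h+2$ lies in it. By averaging, some class deletes a proportion at most $2/p$ of the remaining integers. We have $1-2/p=(1-1/p)^2(1-(p-1)^{-2})$ and $\prod_{n\geq2}(1-n^{-2})=1/2$. So the number of survivors is at least
$$
\frac H2\prod_{2<p\leq2k}\Big(1-\frac2p\Big)\geq H\prod_{p\leq2k}\Big(1-\frac1p\Big)^2\geq k,
$$
by the bound $\prod_{p\leq t}(1-1/p)\geq1/(2\log t)$ for $t\geq285$, which is contained in \cite[Theorem 7]{RS}.

Take any $k$ survivors. They lie in one class modulo $3$, so the numbers $h_j$, $h_j+2$ are distinct. These $2k$ numbers miss a class modulo each $p\leq2k$ by construction, and modulo each $p>2k$ trivially.
\end{proof}

\begin{lemma}\label{var}
For $k\geq2$, $\rho>0$ and $\kappa>1$, there is a function $F$ as in Section 2 with $I>0$ and
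$$
\frac{kJ}{I}>\rho(1-\kappa^{-2})(\log k-\kappa).
$$
\end{lemma}

\begin{proof}
Let $g(t)=1/(1+t)$ on $[0,k-1]$, and $g(t)=0$ elsewhere. With $\gamma=1-1/k$ we have
$$
\int g=\log k,\qquad\int g^2=\gamma,\qquad\int tg^2=\log k-\gamma,\qquad\int t^2g^2\leq k.
$$
Put $T=k(\log k+\kappa)$ and $G=g(t_1)\cdots g(t_k)\1(t_1+\cdots+t_k\leq T)$. Then $0<I(G)\leq\gamma^k$.

Regard $t_2,\ldots,t_k$ as independent random variables with density $g^2/\gamma$. Since $(k-1)/\gamma=k$, their sum has mean $k\log k-(k-1)$ and variance at most $k^2$. By Chebyshev's inequality, it is at most $T-(k-1)$ with probability at least $1-\kappa^{-2}$. On this event the cutoff does not restrict $t_1$, so
$$
J(G)\geq(1-\kappa^{-2})\gamma^{k-1}(\log k)^2.
$$
For $F(t_1,\ldots,t_k)=G(Tt_1/\rho,\ldots,Tt_k/\rho)$ we obtain
$$
\frac{kJ}{I}=\frac{\rho}{T}\cdot\frac{kJ(G)}{I(G)}\geq\rho(1-\kappa^{-2})\frac{(\log k)^2}{\log k+\kappa},
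$$
and the last fraction exceeds $\log k-\kappa$.
\end{proof}

Given $m\geq1$, take
$$
k=\lceil e^{8m+4}\rceil,\quad\rho=\frac3{14},\quad\delta=\frac1{100k},\quad\eta=\frac1{20},\quad C=22m+18.
$$
The left side of \eqref{level} is then $349/700$. Choose the $h_j$ by Lemma \ref{ad}, and $F$ by Lemma \ref{var} with $\kappa=4$. As $\frac3{14}\cdot\frac{15}{16}>\frac15$, we have
$$
kJ>\frac{8m}5\,I\qquad\text{and}\qquad 1+\log\frac\eta\delta=1+\log(5k)<8m+7\leq\frac38\,C.
$$
By Theorem \ref{st}, the sum
\begin{equation}\label{final}
\sum_{n\in\A}\bigg(\sum_{j=1}^k\1(n+h_j\text{ is prime})\Big(1-\frac{\Omega_Y(n+h_j+2)}{C}\Big)-m\bigg)\nu(n)
\end{equation}
is at least $\big(\frac58kJ-mI+o(1)\big)N$, which is positive for all large $x$. Hence the sum over $j$ exceeds $m$ for some $n\in(x,2x]$. Its terms are at most $1$, so at least $m+1$ of them are positive. For each such $j$, the number $n+h_j$ is prime and $\Omega_Y(n+h_j+2)\leq C-1$. Since $n+h_j+2\leq3x<Y^{21}$, at most $20$ prime factors of $n+h_j+2$, counted with multiplicity, exceed $Y$. Therefore
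$$
\Omega(n+h_j+2)\leq C+19=22m+37.
$$
These primes lie in an interval of length $4k(\log2k)^2=O(m^2e^{8m})$. For $m=1$ we have $k=162755$, so this length is less than $1.1\times10^8$, while $22m+37=59$. Letting $x\to\infty$ completes the proof. \qed

\begin{remark}
For each fixed $\epsilon>0$, the same argument gives
$$
p_{m+1}-p_1\ll_\epsilon e^{(4+\epsilon)m}\qquad\text{with}\qquad\Omega(p_j+2)\ll_\epsilon m.
$$
Indeed, choose $\rho<1/4$ and $\kappa\geq2$ so that $\sigma=\rho(1-\kappa^{-2})(4+\epsilon/2)$ exceeds $1$, and take
$$
k=\lceil e^{(4+\epsilon/2)m+\kappa}\rceil,\qquad\eta=k\delta=\frac{1-4\rho}8,\qquad C=\frac{\sigma(1+\log k)}{\sigma-1}.
$$
Then \eqref{level} holds, $kJ>\sigma mI$, and the sum \eqref{final} equals $(kJ/\sigma-mI+o(1))N$, which is again positive.
\end{remark}

\end{document}
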